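\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Ab}{\operatorname{Ab}}

\begin{document}

\begin{center}
\Large
A short proof of the Andrews-Curtis criterion for groups whose maximal subgroups are normal
\normalsize
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Myropolska proved that if all maximal subgroups of a finitely generated group are normal, then Andrews-Curtis equivalence of its normally generating tuples is decided in the abelianization. We give a self-contained proof of a few lines, which treats all ranks and all lengths of tuples at once. The hypothesis is used only to show that a quotient normally generated by one element is cyclic. As a result, the proof applies to the Grigorchuk group without any knowledge of its maximal subgroups, and also to some just-infinite groups which have non-normal maximal subgroups.

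\section{Introduction}

The subject of this note goes back to the following problem.

\begin{conjecture}[Andrews and Curtis \cite{AC}]
For $n\geq 2$, any two normally generating $n$-tuples of the free group $F_n$ are Andrews-Curtis equivalent.
\end{conjecture}

We first recall the terminology. For a group $G$ and $n\geq 1$, an \emph{elementary Andrews-Curtis move}, or simply a \emph{move}, changes one entry of a tuple $(x_1,\dots,x_n)\in G^n$ by one of the rules
\begin{align*}
R_{ij}^{\pm}&: x_i\mapsto x_ix_j^{\pm1}, & I_i&: x_i\mapsto x_i^{-1},\\
L_{ij}^{\pm}&: x_i\mapsto x_j^{\pm1}x_i, & AC_{i,g}&: x_i\mapsto g^{-1}x_ig,
\end{align*}
where $i\neq j$ and $g\in G$. Tuples joined by a finite sequence of moves are \emph{Andrews-Curtis (AC) equivalent}. A move does not change the normal closure of the set of entries. If this normal closure is $G$, the tuple is \emph{normally generating}, and the least length of such a tuple is the \emph{weight} $w(G)$. The \emph{Andrews-Curtis graph} $\Delta_n(G)$ has the normally generating $n$-tuples as vertices and the moves as edges.

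Borovik, Lubotzky and Myasnikov \cite{BLM} showed that, for finite $G$ and $n\geq\max\{w(G),2\}$, AC equivalence of normally generating $n$-tuples is decided in $\Ab(G)=G/[G,G]$. They proposed the Grigorchuk group as an infinite test case. Myropolska settled this case by means of the \emph{class $\mathfrak{C}$} of finitely generated groups all of whose maximal subgroups are normal. Our aim is a simpler proof of her theorem.

\begin{theorem}[{\cite[Theorem 1.3]{Myr}}]\label{main}
Suppose that $G\in\mathfrak{C}$ and $n\geq w(G)$. Normally generating $n$-tuples $U$ and $V$ of $G$ are AC equivalent if and only if their images in $\Ab(G)$ are. The connected components of $\Delta_n(G)$ are exactly the preimages of those of $\Delta_n(\Ab(G))$.
\end{theorem}

The proof in \cite{Myr} works with \emph{generating} tuples and multiplies their entries, one after another, by elements of $[G,G]$. It has two parts.
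\begin{itemize}
\item[-] The intermediate tuples must still generate $G$. This comes from the inclusion of $[G,G]$ in the Frattini subgroup and from the fact that the latter consists of non-generators.
\item[-] Each multiplication must be realized by moves. This is done by Reidemeister-Schreier rewriting and an induction on word length. Tuples longer than the rank of $G$ are treated separately, using the classification of generating tuples of abelian groups.
\end{itemize}
As noted in \cite{Myr}, the second part can be replaced by a lemma of Myasnikov \cite[Property 2]{Myas}: multiplying one entry of a generating tuple by an element of $[G,G]$ does not change its AC class. This gives the shortest earlier proof known to us.

We remove the first part as well. The only property that we carry from one tuple to the next is \emph{normal} generation, which moves preserve automatically. All that is left to check is that a quotient of $G$ normally generated by one element is cyclic, and this is immediate from the definition of $\mathfrak{C}$.

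The simplification lies in this arrangement; the individual steps are known, and we prove each of them below. The lifting of moves, and the multiplication of an entry by conjugates of the others, are \cite[Lemmas 3.1 and 3.2]{BLM}. The fact that the normal closure of all but one of the generators contains the commutator subgroup appears for free groups in \cite{Rap}. It yields Myasnikov's lemma, and it is used for soluble groups in \cite{Guy}. Our use of a maximal subgroup is the standard one which shows that normally generating sets of groups in $\mathfrak{C}$ are generating sets, see \cite[Theorem 1]{BHKMZ} and \cite[Proposition 2.1]{Myr}.

Since the tuples are never required to generate $G$, the same proof also works outside $\mathfrak{C}$. Recall that an infinite group is \emph{just-infinite} if all its proper quotients are finite.

\begin{corollary}[of the proof]\label{ji}
Let $G$ be a residually finite just-infinite group whose finite quotients are nilpotent. Then two normally generating $n$-tuples of $G$ are AC equivalent if and only if their images in $\Ab(G)$ are.
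\end{corollary}

The Grigorchuk group is a residually finite just-infinite $2$-group \cite[Chap.~VIII]{dlH}, so Corollary \ref{ji} settles the test case of \cite{BLM} using only properties listed there. The solution in \cite{Myr} needs in addition Pervova's theorem \cite{Per} that all maximal subgroups of this group have finite index.

\section{Class $\mathfrak{C}$}

In a finitely generated group, the union of a chain of proper subgroups is proper, since otherwise some member of the chain would contain a finite generating set. Hence, by Zorn's lemma, every proper subgroup lies in a maximal one.

\begin{proposition}\label{cyc}
Let $G\in\mathfrak{C}$, $N\lhd G$ and $x\in G$. If $N\cup\{x\}$ normally generates $G$, then $G/N$ is cyclic.
\end{proposition}

\begin{proof}
If $\langle x\rangle N\neq G$, then a maximal subgroup containing $\langle x\rangle N$ is a proper normal subgroup containing $N\cup\{x\}$, a contradiction.
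\end{proof}

\section{Andrews-Curtis equivalence}

\begin{proof}[Proof of Theorem \ref{main}]
Write $U=(u_1,\dots,u_n)$ and $V=(v_1,\dots,v_n)$. Every move in $G$ induces a move in $\Ab(G)$, which gives the ``only if'' part. Conversely, every move in $\Ab(G)$ is induced by a move in $G$. So if the images of $U$ and $V$ are AC equivalent, we may apply moves to $U$ and assume that $u_i^{-1}v_i\in[G,G]$ for all $i$.

Fix $i$, and let $N$ be the normal closure of $\{u_j\mid j\neq i\}$. By Proposition \ref{cyc} with $x=u_i$, the group $G/N$ is cyclic, so
\begin{equation}\label{key}
[G,G]\leq N.
\end{equation}
Thus $u_i^{-1}v_i$ is a product of factors $g^{-1}u_j^{\pm1}g$ with $g\in G$ and $j\neq i$. The three successive moves $AC_{j,g}$, $R_{ij}^{\pm}$, $AC_{j,g^{-1}}$ multiply the $i$-th entry on the right by such a factor and leave the other entries as they were. Hence we can replace $u_i$ by $v_i$. The new tuple still agrees with $V$ modulo $[G,G]$, and it is still normally generating because it was obtained by moves. We take it as the new $U$. Doing this for $i=1,\dots,n$ in turn, we arrive at $V$. This proves the criterion.

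For the statement about components, it only remains to see that no preimage is empty (cf.\ \cite[Proposition 2.2]{Myr}). Lift a generating $n$-tuple of $\Ab(G)$ to $G$ arbitrarily, and suppose that the lifts lie in a maximal subgroup $M$. Then $G/M$ is cyclic, being generated by any of its non-trivial elements. So $M$ contains $[G,G]$ as well as the lifts, and $M=G$, which is absurd. Therefore the lifts generate $G$ and form a vertex of $\Delta_n(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ji}]
In the proof of the criterion, the assumption $G\in\mathfrak{C}$ served only to obtain (\ref{key}). So it suffices to show that every quotient $G/N$ normally generated by one element is abelian. Each finite quotient of $G/N$ is nilpotent, hence in $\mathfrak{C}$ \cite[5.2.4]{Rob}, and is normally generated by one element. By Proposition \ref{cyc}, applied with the trivial normal subgroup, it is cyclic. Moreover $G/N$ is residually finite, since either it is finite or $N=1$. A residually finite group whose finite quotients are cyclic is abelian.
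\end{proof}

We end with examples covered by Corollary \ref{ji} but not by Theorem \ref{main}. Let $G$ be a non-torsion \v{S}uni\'c group of automorphisms of the binary rooted tree, other than the infinite dihedral group. Francoeur and Garrido \cite{FG} proved that $G$ is just-infinite, that each of its subgroups of finite index contains a level stabilizer, and that it has maximal subgroups of infinite index. The level stabilizers are normal, intersect trivially and have index a power of $2$. Hence $G$ is residually finite, its finite quotients are $2$-groups, and Corollary \ref{ji} applies. On the other hand $G\notin\mathfrak{C}$, because a normal maximal subgroup has prime index. For these groups the case $n>w(G)$ was obtained by Guyot \cite{Guy}; the corollary includes $n=w(G)$.

\begin{thebibliography}{99}

\bibitem{AC} J.\ J.\ Andrews, M.\ L.\ Curtis, \emph{Free groups and handlebodies}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{16} (1965), 192--195.

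\bibitem{BLM} A.\ V.\ Borovik, A.\ Lubotzky, A.\ G.\ Myasnikov, \emph{The finitary Andrews-Curtis conjecture}, Infinite groups: geometric, combinatorial and dynamical aspects, pp.\ 15--30, Progr.\ Math.\ \textbf{248}, Birkh\"auser, Basel, 2005; arXiv:1103.1295.

\bibitem{BHKMZ} R.\ G.\ Burns, W.\ N.\ Herfort, S.-M.\ Kam, O.\ Macedo\'nska, P.\ A.\ Zalesskii, \emph{Recalcitrance in groups}, Bull.\ Austral.\ Math.\ Soc.\ \textbf{60} (1999), 245--251.

\bibitem{FG} D.\ Francoeur, A.\ Garrido, \emph{Maximal subgroups of groups of intermediate growth}, Adv.\ Math.\ \textbf{340} (2018), 1067--1107; arXiv:1611.01216.

\bibitem{Guy} L.\ Guyot, \emph{On Andrews-Curtis conjectures for soluble groups}, arXiv:1612.06912.

\bibitem{dlH} P.\ de la Harpe, \emph{Topics in geometric group theory}, University of Chicago Press, Chicago, IL, 2000.

\bibitem{Myas} A.\ G.\ Myasnikov, \emph{Extended Nielsen transformations and triviality of a group}, Mat.\ Zametki \textbf{35} (4) (1984), 491--495. (Property 2 is quoted here from \cite{Myr}.)

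\bibitem{Myr} A.\ Myropolska, \emph{Andrews-Curtis and Nielsen equivalence relations on some infinite groups}, arXiv:1304.2668. (Numbering and comparisons refer to the 2013 preprint.)

\bibitem{Per} E.\ L.\ Pervova, \emph{Everywhere dense subgroups of one group of tree automorphisms}, Tr.\ Mat.\ Inst.\ Steklova \textbf{231} (2000), 356--367.

\bibitem{Rap} E.\ S.\ Rapaport, \emph{Groups of order 1: some properties of presentations}, Acta Math.\ \textbf{121} (1968), 127--150.

\bibitem{Rob} D.\ J.\ S.\ Robinson, \emph{A course in the theory of groups}, Graduate Texts in Mathematics \textbf{80}, Springer-Verlag, New York, 1982.

\end{thebibliography}
\end{document}
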